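\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\sys}{\mathcal{S}}
\newcommand{\env}{\mathcal{E}}
\newcommand{\init}{^{\mathrm{i}}}
\newcommand{\fin}{^{\mathrm{f}}}
\newcommand{\ea}{^{(\alpha)}}
\newcommand{\Dy}{\Delta y^{\mathrm{tot}}_T}
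\newcommand{\Da}{\Delta a_T}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\clos}{cl}

\title{Limit theorems for adiabatic repeated interaction systems\\
from positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite quantum system meets $T$ thermal probes in turn, with parameters that
change by $O(1/T)$ from one probe to the next. Hanson, Joye, Pautrat and
Raqu\'epas showed that the entropy production along the trajectories of such a
process obeys a large deviation principle and a central limit theorem. We give
a short proof of both. It rests on a single inequality for the cumulant
generating function, obtained by comparing consecutive Perron--Frobenius
eigenvectors in the operator order. It uses no adiabatic theorem, no
description of the peripheral spectrum and no complex deformation, and it
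allows the period of the reduced dynamics to vary. We also give a direct
derivation of the unscaled limiting distribution in the detailed balance case.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the limit theorems of Hanson, Joye,
Pautrat and Raqu\'epas \cite{HJPR2} on the fluctuations of entropy production
in slowly driven repeated interaction systems. We begin with the objects that
these theorems concern.

According to Landauer's principle \cite{La,RW}, lowering the entropy of a
system by $\Delta S$ releases at least $\Delta S/\beta$ of heat into a bath at
inverse temperature $\beta$. The excess, multiplied by $\beta$, is the entropy
production. In a repeated interaction system (RIS) the bath is a chain of $T$
probes which the system meets one after the other. The RIS is adiabatic when
the data of the $k$th probe are the values at $s=k/T$ of fixed regular
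functions on $[0,1]$. The mean entropy production in this regime was studied in
\cite{HJPR1}. Measuring the system and the probes before and after the process
turns the entropy production into a random variable $\varsigma_T$. The main
result of \cite{HJPR2} (Theorems~5.6 and~5.10 there) is that $\varsigma_T$, and
more generally the total change $\Dy$ of a probe observable $Y$, satisfies a
large deviation principle and a central limit theorem. Both are governed by
\begin{equation}\label{eq:Lambda}
  \Lambda(\alpha)=\int_0^1\log\lambda\ea(s)\dd s,
\end{equation}
where $\lambda\ea(s)$ is the spectral radius of a deformation $\cL\ea(s)$ of
the reduced dynamics.

The proof in \cite{HJPR2} writes the moment generating function in terms of the
product $\cL\ea(\frac TT)\dotsm\cL\ea(\frac1T)$, and we keep this starting
point. It then finds the asymptotics of that product. For this it determines
all peripheral eigenvalues and eigenprojectors of the deformed maps, and
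establishes a discrete non-unitary adiabatic theorem by extending a
combinatorial expansion from \cite{HJPR1}. For the central limit theorem, the
analysis is carried to complex $\alpha$ so that Bryc's theorem applies. We know
of no other proof. The later limit theorems of \cite{BB,BJP} concern RIS that
are not slowly driven.

The asymptotics of the product are more than the theorems require. For real
$\alpha$, the adjoint of each factor preserves the operator order and has a
positive-definite eigenvector. At $\alpha=0$ this eigenvector is the identity
for every $s$. Consecutive eigenvectors therefore bound each other up to a
factor $\e^{O(|\alpha|/T)}$, and multiplying $T$ such factors gives
\begin{equation}\label{eq:intro}
  \big|\log\E_T\big(\e^{\alpha\Dy}\big)-T\Lambda(\alpha)\big|\le C|\alpha|
\end{equation}
for all $T$ and all $\alpha$ in a given bounded interval. At fixed $\alpha$
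this yields the large deviation principle. At $\alpha=t/\sqrt T$ it yields the
central limit theorem.

Bounds by a Perron--Frobenius eigenvector are classical for homogeneous Markov
chains \cite[Section~3.1]{DZ}, and the Perron--Frobenius theory of \cite{EHK}
was applied to homogeneous quantum models in \cite{HMO,CP}. Two earlier ideas
are especially close to our argument. Watanabe and Hayashi \cite{WH} derive the
central limit theorem for a homogeneous Markov chain from eigenvector bounds
whose error vanishes as $\alpha\to0$. Johnson and Bru \cite{JB}, followed by
Drnov\v{s}ek \cite{Dr}, bound the spectral radius of a product of positive
operators by comparing the positive eigenvectors of the factors;
Lemma~\ref{lem:chain} is a version of that comparison. Growth rates of slowly
varying positive systems are also studied in \cite{Ar,Ca,BLSS}. Our
contribution is to observe that the two ideas combine, because the whole cost
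of the slow driving is $O(|\alpha|)$.

The argument also needs fewer hypotheses. The proof in \cite{HJPR2} passes
through two lemmas (5.1 and 5.2 there) which assume that the period of the
reduced dynamics is independent of $s$, whereas the period plays no part here.
The data need only be $C^1$ instead of $C^2$, and the initial state need not be
faithful unless $\varsigma_T$ is considered. We do not reprove the adiabatic
theorem of \cite{HJPR2}, which gives finer information on the product and
applies to maps that are not positive.

Section~\ref{sec:framework} sets up the model, and
Section~\ref{sec:properties} proves \eqref{eq:intro}.
Section~\ref{sec:special} recovers the remaining limit theorem of \cite{HJPR2},
on the detailed balance case. The large deviation principle and the central
limit theorem are deduced in Section~\ref{sec:general}, whose proofs do not use
Section~\ref{sec:special}. Appendix~\ref{app:PF} proves the few facts of
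Perron--Frobenius theory that we need.

\section{General framework}\label{sec:framework}

All Hilbert spaces have finite dimension. We write $\|\cdot\|$ for the operator
norm and $B>0$ when $B$ is positive-definite. A state is an operator
$\rho\ge0$ of trace one, and it is faithful if $\rho>0$. A linear map on
operators is positive if it preserves non-negativity, in which case it
preserves the order. Adjoints of such maps refer to the Hilbert--Schmidt
product. Identity factors in tensor products are often left out.

We quote two standard theorems on real random variables $V_T$, which may be
defined on different probability spaces.
\begin{description}
\item[G\"artner--Ellis] \cite[Theorem~2.3.6]{DZ}. Suppose that
$\frac1T\log\E(\e^{\alpha V_T})$ converges for every $\alpha\in\R$ to
$F(\alpha)$, where $F$ is finite and differentiable on $\R$. Then $V_T/T$
satisfies the large deviation principle with speed $T$ and good rate function
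$x\mapsto\sup_\alpha(\alpha x-F(\alpha))$.
\item[Continuity theorem] \cite{Cu}. If
$\E(\e^{tV_T})\to\E(\e^{tV})<\infty$ for every $t\in\R$, then $V_T\to V$ in
distribution.
\end{description}

\subsection{Repeated interaction systems in the adiabatic regime}

The system has a Hilbert space $\cH_\sys$ of dimension $d$, a Hamiltonian
$h_\sys$ and an initial state $\rho\init$. Each probe has Hilbert space
$\cH_\env$ and is coupled to the system for a time $\tau$. The next two
assumptions are in force throughout; the labels are those of \cite{HJPR2}.
\begin{description}
\item[ADRIS] The probe Hamiltonian $h_\env(s)$, the inverse temperature
$\beta(s)>0$ and the self-adjoint coupling $v(s)$ on $\cH_\sys\otimes\cH_\env$
are $C^1$ functions of $s\in[0,1]$.
\item[Comm] The measured probe observable $Y(s)$ is a $C^1$ function of
$s\in[0,1]$ and commutes with $h_\env(s)$.
\end{description}
The $k$th of the $T$ probes has the data at $s=k/T$, and a subscript $k$ on a
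function of $s$ denotes its value at that point. The probe state, the joint
evolution and the reduced dynamics are
\begin{gather*}
  \xi(s)=\frac{\e^{-\beta(s)h_\env(s)}}{\tr\e^{-\beta(s)h_\env(s)}},\qquad
  U(s)=\e^{-\mathrm{i}\tau(h_\sys+h_\env(s)+v(s))},\\
  \cL(s)(\eta)=\tr_\env\big(U(s)(\eta\otimes\xi(s))U(s)^*\big).
\end{gather*}
The map $\cL(s)$ is positive and preserves the trace. The final state of the
system is $\rho\fin_T=\cL_T\dotsm\cL_1(\rho\init)$. Each of our results uses at
most one of the following conditions.
\begin{description}
\item[Irr] For every $s$, the fixed points of $\cL(s)$ are the multiples of a
single faithful state $r(s)$.
\item[Prim] Condition \textbf{Irr} holds, and no $\cL(s)$ has an eigenvalue
other than $1$ on the unit circle.
\end{description}

\subsection{Full statistics of the two-time measurement}

Let $A\init$ and $A\fin$ be observables of the system. The first is fixed. The
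second may depend on $T$, with a norm that is bounded in $T$. One measures
$A\init,Y_1,\dots,Y_T$, applies $\bU=U_T\dotsm U_1$, where $U_k$ acts on the
system and the $k$th probe, and then measures $A\fin,Y_1,\dots,Y_T$. A
\emph{trajectory} $\omega$ consists of the two lists of results,
$(a\init,y\init_1,\dots,y\init_T)$ and $(a\fin,y\fin_1,\dots,y\fin_T)$. Let
$\Pi\init$ and $\Pi\fin$ be the corresponding joint spectral projectors, and
let $\Xi=\xi_1\otimes\dots\otimes\xi_T$. The forward and backward full
statistics are
\begin{equation}\label{eq:FS}
\begin{aligned}
  \pp^F_T(\omega)&=\tr\big(\bU\,\Pi\init(\rho\init\otimes\Xi)\Pi\init\,
     \bU^*\,\Pi\fin\big),\\
  \pp^B_T(\omega)&=\tr\big(\bU^*\,\Pi\fin(\rho\fin_T\otimes\Xi)\Pi\fin\,
     \bU\,\Pi\init\big).
\end{aligned}
\end{equation}
Distributions are always taken under $\pp^F_T$, with expectation $\E_T$. The
random variables of interest are
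\[
  \Dy=\sum_{k=1}^T(y\fin_k-y\init_k),\qquad
  \Da=a\init-a\fin,\qquad
  \varsigma_T=\log\frac{\pp^F_T(\omega)}{\pp^B_T(\omega)}.
\]
We consider the entropy production $\varsigma_T$ when $Y=\beta h_\env$ and
$\rho\init$ is faithful. In that case $\Dy$ is the entropy gained by the
probes, and is also written $\Delta s_{\env,T}$.

\section{Properties of the full statistics}\label{sec:properties}

In this section we prove \eqref{eq:intro} and show that $\varsigma_T$ stays
within a bounded distance of $\Delta s_{\env,T}$.

\subsection{Moment generating functions and deformed maps}

Following \cite{HJPR2}, we define for $\alpha\in\R$
\begin{equation}\label{eq:deformed}
  \cL\ea(s)(\eta)=\tr_\env\big(\e^{\alpha Y(s)}U(s)
     (\eta\otimes\xi(s)\e^{-\alpha Y(s)})U(s)^*\big).
\end{equation}
For fixed $s$, choose an orthonormal basis $(\psi_i)$ of $\cH_\env$ with
$Y\psi_i=y_i\psi_i$ and $\xi\psi_i=p_i\psi_i$. Set
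$K_{ij}=p_i^{1/2}(\id\otimes\langle\psi_j|)\,U\,(\id\otimes|\psi_i\rangle)$.
Computing the partial trace in this basis gives
\begin{equation}\label{eq:Kraus}
  \cL\ea(\eta)=\sum_{i,j}\e^{\alpha(y_j-y_i)}K_{ij}\,\eta\,K_{ij}^*,
  \qquad \sum_{i,j}K_{ij}^*K_{ij}=\id .
\end{equation}
In particular $\cL\ea$ and its adjoint are positive. We need no regularity of
the basis in $s$. The next formula is taken from \cite{HJPR2}, and we include
its short proof.

\begin{lemma}\label{lem:MGF}
Let $\bar\rho$ be the state $\sum_\pi\pi\rho\init\pi$, where $\pi$ runs over
the spectral projectors of $A\init$. For $\alpha,\gamma\in\R$,
\[
  \E_T\big(\e^{\alpha\Dy+\gamma\Da}\big)
  =\tr\big(\e^{-\gamma A\fin}\,\cL\ea_T\dotsm\cL\ea_1
     (\e^{\gamma A\init}\bar\rho)\big).
\]
\end{lemma}

\begin{proof}
Since $Y_k$ commutes with $\xi_k$, summing over trajectories with the weights
\eqref{eq:FS} turns the left side into
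\[
  \tr\Big(\bU\Big(\e^{\gamma A\init}\bar\rho\otimes
    \bigotimes_k\xi_k\e^{-\alpha Y_k}\Big)\bU^*
    \Big(\e^{-\gamma A\fin}\otimes\bigotimes_k\e^{\alpha Y_k}\Big)\Big).
\]
Among the factors of $\bU$, only $U_k$ acts on the $k$th probe. We may thus
trace out the probes in the order $1,\dots,T$, and the $k$th partial trace
applies $\cL\ea_k$.
\end{proof}

The only spectral information we use in the general case is the following. It
belongs to the theory of \cite{EHK}, and is proved from scratch in
Appendix~\ref{app:PF}.

\begin{lemma}\label{lem:PF}
Assume \textup{\textbf{Irr}}. For each $(\alpha,s)\in\R\times[0,1]$ there is
exactly one pair of a number $\lambda\ea(s)>0$ and an operator $\rI\ea(s)>0$
such that
\[
  \cL\ea(s)^*\big(\rI\ea(s)\big)=\lambda\ea(s)\,\rI\ea(s),
  \qquad \tr\rI\ea(s)=d .
\]
The number $\lambda\ea(s)$ is the spectral radius of $\cL\ea(s)$. The pair is
jointly continuous in $(\alpha,s)$, and has jointly continuous derivatives
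$\partial_\alpha$, $\partial_\alpha^2$ and $\partial_s\partial_\alpha$.
Moreover, $s\mapsto r(s)$ is $C^1$.
\end{lemma}

By uniqueness and \eqref{eq:Kraus},
\begin{equation}\label{eq:zero}
  \lambda^{(0)}(s)=1\quad\text{and}\quad\rI^{(0)}(s)=\id
  \qquad\text{for all }s\in[0,1].
\end{equation}
The function $\Lambda$ defined by \eqref{eq:Lambda} is therefore $C^2$ on $\R$,
with $\Lambda(0)=0$.

\subsection{A general comparison result}

The next lemma compares eigenvectors as in \cite{JB,Dr}. It expresses the fact
that positive maps do not expand Thompson's metric \cite{Th}.

\begin{lemma}\label{lem:chain}
Let $\Phi_1,\dots,\Phi_T$ be positive maps, and let
$B_0,\dots,B_{T+1}\ge c\,\id$ with $c>0$. Suppose that $\Phi_k(B_k)=\mu_kB_k$
with $\mu_k>0$ for $1\le k\le T$. Then
\[
  \e^{-\delta}B_{T+1}\le\frac{\Phi_T\dotsm\Phi_1(B_0)}{\mu_T\dotsm\mu_1}
  \le\e^{\delta}B_{T+1},
  \qquad\text{where }\delta=\frac1c\sum_{k=0}^T\|B_{k+1}-B_k\|.
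\]
\end{lemma}

\begin{proof}
Put $\delta_k=\|B_{k+1}-B_k\|/c$. Then
$B_k\le B_{k+1}+c\delta_k\id\le\e^{\delta_k}B_{k+1}$. Hence
$B_0\le\e^{\delta_0}B_1$ and $\Phi_k(B_k)\le\mu_k\e^{\delta_k}B_{k+1}$. As each
$\Phi_k$ preserves the order, the upper bound follows by induction. Exchanging
$B_k$ and $B_{k+1}$ in the first inequality gives
$B_k\ge\e^{-\delta_k}B_{k+1}$, and the lower bound follows in the same way.
\end{proof}

\begin{proposition}\label{prop:main}
Assume \textup{\textbf{Irr}}. For every $R>0$ there is a constant $C$ such
that, for all $T\ge1$, all $|\alpha|\le R$ and all initial states,
\[
  \big|\log\E_T\big(\e^{\alpha\Dy}\big)-T\Lambda(\alpha)\big|\le C|\alpha| .
\]
\end{proposition}

\begin{proof}
Let $f(\alpha,s)$ stand for either $\rI\ea(s)$ or $\log\lambda\ea(s)$. By
Lemma~\ref{lem:PF} and compactness there are $b,c>0$ such that, on
$[-R,R]\times[0,1]$, we have $\rI\ea(s)\ge c\,\id$, and $\partial_\alpha f$ and
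$\partial_s\partial_\alpha f$ have norm at most $b$. By \eqref{eq:zero},
$f(0,s)$ does not depend on $s$. Integrating from $0$ to $\alpha$ therefore
gives
\begin{equation}\label{eq:Lip}
  \|f(\alpha,s)-f(0,s)\|\le b|\alpha|,\qquad
  \|f(\alpha,s)-f(\alpha,s')\|\le b|\alpha|\,|s-s'| .
\end{equation}

Apply Lemma~\ref{lem:chain} to the maps
$(\cL\ea_T)^*,\dots,(\cL\ea_1)^*$, in this order, and to the operators
\[
  \id,\ \rI\ea_T,\ \rI\ea_{T-1},\ \dots,\ \rI\ea_1,\ \id .
\]
By \eqref{eq:Lip}, the first and last increments have norm at most $b|\alpha|$,
and each of the other $T-1$ has norm at most $b|\alpha|/T$. So, with
$\delta\le3b|\alpha|/c$,
\[
  \e^{-\delta}\,\id\le
  \frac{(\cL\ea_1)^*\dotsm(\cL\ea_T)^*(\id)}{\lambda\ea_1\dotsm\lambda\ea_T}
  \le\e^{\delta}\,\id .
\]
Take the expectation in the state $\bar\rho$. Lemma~\ref{lem:MGF} with
$\gamma=0$ gives
\[
  \Big|\log\E_T\big(\e^{\alpha\Dy}\big)
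     -\sum_{k=1}^T\log\lambda\ea(\tfrac kT)\Big|\le\frac{3b}{c}|\alpha| .
\]
By the second bound in \eqref{eq:Lip}, the $k$th term of the sum is within
$b|\alpha|/T$ of $T\int_{(k-1)/T}^{k/T}\log\lambda\ea(s)\dd s$. The claim
follows with $C=b+3b/c$.
\end{proof}

\subsection{Entropy production along trajectories}

The same comparison keeps the final state uniformly faithful, and this controls
$\varsigma_T$. The identity in part iii below is the trajectory balance
equation of \cite{HP,HJPR2}.

\begin{lemma}\label{lem:entropy}
Assume \textup{\textbf{Irr}}, and let $\rho\init$ be faithful.
\begin{enumerate}
\item[i.] There is $\kappa>0$ such that $\rho\init\ge\kappa\,\id$ and
$\rho\fin_T\ge\kappa\,\id$ for all $T$. In particular $-\log\rho\fin_T$ is an
admissible choice of $A\fin$.
\item[ii.] If $Y=\beta h_\env$, then $\pp^F_T$ and $\pp^B_T$ have the same
support, on which $|\varsigma_T-\Dy|\le\log(1/\kappa)$.
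\item[iii.] If moreover $A\init=-\log\rho\init$ and $A\fin=-\log\rho\fin_T$,
then $\varsigma_T=\Dy-\Da$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain} to $\cL_1,\dots,\cL_T$ and the operators
$\rho\init,r_1,\dots,r_T,r_T$, with $\mu_k=1$. Since $r$ is $C^1$ and faithful,
$c$ can be chosen independent of $T$, and $\delta$ is bounded in $T$. The
inequality $\rho\fin_T\ge\e^{-\delta}r(1)$ proves i.

Let $Y=\beta h_\env$ and $Z=\prod_k\tr\e^{-Y_k}$. On the range of $\Pi\init$
the operator $\Xi$ is the scalar $Z^{-1}\e^{-\sum_ky\init_k}$, and likewise for
$\Pi\fin$. With $N=\tr(\bU\Pi\init\bU^*\Pi\fin)$, it follows from
\eqref{eq:FS} and i that
\[
  \pp^F_T(\omega)=q\init\,Z^{-1}\e^{-\sum_ky\init_k}N,\qquad
  \pp^B_T(\omega)=q\fin\,Z^{-1}\e^{-\sum_ky\fin_k}N
\]
for some $q\init,q\fin\in[\kappa,1]$ depending on $\omega$. This proves ii. In
case iii we can take $q\init=\e^{-a\init}$ and $q\fin=\e^{-a\fin}$.
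\end{proof}

\section{Special case: the limiting distribution under detailed balance}
\label{sec:special}

In this section we take $Y=\beta h_\env$ and assume that
\begin{equation}\label{eq:DB}
  U(s)\text{ commutes with }r(s)\otimes\xi(s)\text{ for every }s\in[0,1].
\end{equation}
This is the condition $X(s)\equiv0$ of \cite{HJPR1,HJPR2}. It makes the
deformed map similar to the undeformed one. Indeed, \eqref{eq:deformed} now
reads
$\cL\ea(\eta)=\tr_\env\big(\xi^{-\alpha}U(\eta\otimes\xi^{1+\alpha})U^*\big)$.
Write
$\eta\otimes\xi^{1+\alpha}=(\eta r^{-\alpha}\otimes\xi)(r\otimes\xi)^\alpha$
and move the last factor past $U^*$. The factors $\xi^{\pm\alpha}$ cancel under
the partial trace, leaving
\begin{equation}\label{eq:similar}
  \cL\ea(\eta)=\cL(\eta\,r^{-\alpha})\,r^{\alpha}.
\end{equation}

\begin{lemma}\label{lem:DB}
Assume \textup{\textbf{Prim}} and \eqref{eq:DB}. For every $\alpha\in\R$ and
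every operator $\eta$ on $\cH_\sys$,
\[
  \lim_{T\to\infty}\cL\ea_T\dotsm\cL\ea_1(\eta)
  =\tr\big(\eta\,r(0)^{-\alpha}\big)\,r(1)^{1+\alpha}.
\]
\end{lemma}

\begin{proof}
Implied constants may depend on $\alpha$ and $\eta$, but not on $k$, $m$ or
$T$. Set $\zeta_0=\eta\,r(0)^{-\alpha}$ and
$\zeta_k=\big(\cL\ea_k\dotsm\cL\ea_1(\eta)\big)r_k^{-\alpha}$. We must show
that $\zeta_T\to(\tr\zeta_0)\,r(1)$. By \eqref{eq:similar},
\begin{equation}\label{eq:recursion}
  \zeta_k=\cL_k(\zeta_{k-1}+\zeta_{k-1}G_k),\qquad
  G_k:=r_{k-1}^{\alpha}r_k^{-\alpha}-\id=O(1/T).
\end{equation}
The partial trace is a contraction for the trace norm, hence so is $\cL(s)$.
Thus $\zeta_k=O(1)$. Since $s\mapsto\cL(s)$ is Lipschitz, iterating
\eqref{eq:recursion} also gives
\begin{equation}\label{eq:freeze}
  \zeta_k=(\cL_k)^m(\zeta_{k-m})+O(m^2/T),\qquad 1\le m\le k\le T.
\end{equation}

We first show that $\zeta_k$ is nearly a multiple of $r_k$. Let
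$P(s)=r(s)\tr(\,\cdot\,)$, so that $\cL P=P\cL=P$. A contraction has no
nontrivial Jordan block at the eigenvalue $1$, so \textbf{Prim} implies
$\cL(s)^m\to P(s)$. The norm of $\cL(s)^m-P(s)$ induced by the trace norm is
continuous in $s$ and non-increasing in $m$. By Dini's theorem it tends to zero
uniformly in $s$. Now take $m=\lceil T^{1/3}\rceil$ and apply $\id-P_k$ to
\eqref{eq:freeze}. We find that $D_k:=\zeta_k-(\tr\zeta_k)\,r_k$ is $o(1)$ as
$T\to\infty$, uniformly for $m\le k\le T$. For $k<m$ it is $O(1)$.

It remains to follow the trace. In an eigenbasis of an operator $x>0$ with
eigenvalues $x_i$, the derivative of $x^{-\alpha}$ in the direction $H$ has
diagonal entries $-\alpha x_i^{-\alpha-1}H_{ii}$. So the differential of the
smooth function $x\mapsto\tr(r_{k-1}^{1+\alpha}x^{-\alpha})$ at $x=r_{k-1}$ is
$H\mapsto-\alpha\tr H$. It vanishes on $H=r_k-r_{k-1}$, and Taylor's formula
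gives $\tr(r_{k-1}G_k)=O(T^{-2})$. By \eqref{eq:recursion},
\[
  \tr\zeta_T-\tr\zeta_0
  =\sum_{k=1}^T\big((\tr\zeta_{k-1})\tr(r_{k-1}G_k)+\tr(D_{k-1}G_k)\big)
  =O(1/T)+O(m/T)+o(1).
\]
This tends to zero, and so does $D_T$.
\end{proof}

Let $\rho\init$ be faithful, take $A\init=-\log\rho\init$ and
$A\fin=-\log\rho\fin_T$, and write $\Delta s_{\sys,T}$ for $\Da$. We recover
\cite[Theorem~4.2]{HJPR2}.

\begin{theorem}\label{thm:DB}
Assume \textup{\textbf{Prim}} and \eqref{eq:DB}. For all
$\alpha_1,\alpha_2\in\R$,
\[
  \lim_{T\to\infty}
  \E_T\big(\e^{\alpha_1\Delta s_{\env,T}+\alpha_2\Delta s_{\sys,T}}\big)
  =\tr\big(r(0)^{-\alpha_1}(\rho\init)^{1-\alpha_2}\big)\,
   \tr\big(r(1)^{1+\alpha_1+\alpha_2}\big).
\]
Given the spectral decompositions $r(0)=\sum_uuQ^0_u$, $r(1)=\sum_wwQ^1_w$ and
$\rho\init=\sum_ppQ\init_p$, the law of
$(\Delta s_{\env,T},\Delta s_{\sys,T})$ converges weakly to the finitely
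supported probability measure
\begin{equation}\label{eq:law}
  \sum_{u,w,p}p\,w\,\tr(Q^0_uQ\init_p)\,\tr(Q^1_w)\;
  \delta_{(\log(w/u),\,\log(w/p))}.
\end{equation}
In particular
$\E_T(\e^{\alpha\varsigma_T})\to\tr\big(r(0)^{-\alpha}(\rho\init)^{1+\alpha}\big)$
for every $\alpha\in\R$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:MGF}, the expectation equals
\[
  \tr\Big((\rho\fin_T)^{\alpha_2}\,\cL^{(\alpha_1)}_T\dotsm\cL^{(\alpha_1)}_1
     \big((\rho\init)^{1-\alpha_2}\big)\Big).
\]
Lemma~\ref{lem:DB} with $\alpha=0$ gives $\rho\fin_T\to r(1)>0$, and with
$\alpha=\alpha_1$ it then gives the stated limit. This limit is the moment
generating function of \eqref{eq:law}. The continuity theorem applies to every
linear combination of the two variables, so the Cram\'er--Wold device yields
weak convergence. For the last claim, take
$(\alpha_1,\alpha_2)=(\alpha,-\alpha)$ and use Lemma~\ref{lem:entropy}.iii.
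\end{proof}

\section{General case: large deviations and Gaussian fluctuations}
\label{sec:general}

We return to a general observable $Y$ and drop \eqref{eq:DB}. Throughout this
section, $V_T$ denotes any one of the following:
\begin{itemize}
\item $\Dy$ or $\Dy-\Da$, for an arbitrary initial state;
\item $\varsigma_T$, for $Y=\beta h_\env$ and a faithful initial state.
\end{itemize}
Under \textbf{Irr}, the difference $V_T-\Dy$ is almost surely bounded by a
constant independent of $T$, by the assumption on $A\fin$ or by
Lemma~\ref{lem:entropy}.ii. Proposition~\ref{prop:main} therefore provides, for
each $R>0$, a constant $C_R$ such that
\begin{equation}\label{eq:key}
  \big|\log\E_T(\e^{\alpha V_T})-T\Lambda(\alpha)\big|\le C_R|\alpha|
  \qquad\text{for }|\alpha|\le R,\ T\ge1 .
\end{equation}

Let $\nu_+(s)$ and $\nu_-(s)$ be the largest and smallest values of $y_j-y_i$
over the pairs with $K_{ij}\ne0$ in \eqref{eq:Kraus}. These functions are
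bounded. They are measurable, being the limits of
$\alpha^{-1}\log\tr\big(\cL\ea(s)(\id)\big)$ as $\alpha\to\pm\infty$. Put
$\nu_\pm=\int_0^1\nu_\pm(s)\dd s$.

\begin{theorem}\label{thm:LDP}
Assume \textup{\textbf{Irr}}, and let
$\Lambda^*(x)=\sup_{\alpha\in\R}(\alpha x-\Lambda(\alpha))$. For every Borel
set $E\subset\R$,
\begin{align*}
  -\inf_{x\in\inte E}\Lambda^*(x)
  &\le\liminf_{T\to\infty}\frac1T\log\pp^F_T\Big(\frac{V_T}T\in\inte E\Big)\\
  &\le\limsup_{T\to\infty}\frac1T\log\pp^F_T\Big(\frac{V_T}T\in\clos E\Big)
  \le-\inf_{x\in\clos E}\Lambda^*(x).
\end{align*}
Moreover, $\Lambda^*=+\infty$ outside $[\nu_-,\nu_+]$.
\end{theorem}

\begin{proof}
By \eqref{eq:key}, $\frac1T\log\E_T(\e^{\alpha V_T})\to\Lambda(\alpha)$ for
every real $\alpha$. Since $\Lambda$ is finite and differentiable, the
inequalities follow from the G\"artner--Ellis theorem.

For $\alpha\ge0$, positivity and \eqref{eq:Kraus} give, at each $s$,
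\[
  \lambda\ea\,\rI\ea=(\cL\ea)^*(\rI\ea)\le\|\rI\ea\|\,(\cL\ea)^*(\id)
  \le\|\rI\ea\|\,\e^{\alpha\nu_+(s)}\,\id .
\]
Taking norms, $\lambda\ea(s)\le\e^{\alpha\nu_+(s)}$, so that
$\Lambda(\alpha)\le\alpha\nu_+$. Letting $\alpha\to+\infty$ shows that
$\Lambda^*(x)=+\infty$ for $x>\nu_+$. For $x<\nu_-$, use $\alpha\le0$ and
$\nu_-(s)$ in the same way.
\end{proof}

\begin{corollary}\label{cor:LLN}
Assume \textup{\textbf{Irr}}. Then $\E_T(V_T)=T\Lambda'(0)+O(1)$. For each
$\epsilon>0$ there is $c_\epsilon>0$ such that, for all large $T$,
\[
  \pp^F_T\big(|V_T/T-\Lambda'(0)|>\epsilon\big)\le\e^{-c_\epsilon T}.
\]
\end{corollary}

\begin{proof}
For the mean, divide \eqref{eq:key} by $|\alpha|$ and let $\alpha\to0$. Next,
choose $\alpha\in(0,1]$ so small that
$\Lambda(\pm\alpha)\mp\alpha\Lambda'(0)\le\alpha\epsilon/2$. By \eqref{eq:key}
and Markov's inequality for $\e^{\pm\alpha V_T}$, the probability is at most
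$2\e^{C_1-T\alpha\epsilon/2}$.
\end{proof}

The function $\Lambda$ is a limit of convex functions, so $\Lambda''(0)\ge0$.
Below, $\mathcal N(0,0)$ is the point mass at zero.

\begin{theorem}\label{thm:CLT}
Assume \textup{\textbf{Irr}}. As $T\to\infty$, the random variable
$(V_T-T\Lambda'(0))/\sqrt T$ converges in distribution to
$\mathcal N(0,\Lambda''(0))$.
\end{theorem}

\begin{proof}
Fix $t\in\R$ and use \eqref{eq:key} with $\alpha=t/\sqrt T$. Since $\Lambda$ is
$C^2$ and $\Lambda(0)=0$,
\[
  \log\E_T\Big(\e^{t(V_T-T\Lambda'(0))/\sqrt T}\Big)
  =T\Big(\Lambda\Big(\frac t{\sqrt T}\Big)-\frac t{\sqrt T}\Lambda'(0)\Big)
   +O\Big(\frac{|t|}{\sqrt T}\Big)
  \longrightarrow\frac{t^2}2\Lambda''(0).
\]
The continuity theorem completes the proof.
\end{proof}

\begin{remark}
The mean and variance can be computed from the undeformed dynamics. Let a dot
denote $\partial_\alpha$ at $\alpha=0$, and put
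$M_n(B)=\sum_{i,j}(y_j-y_i)^nK_{ij}^*BK_{ij}$. Differentiating the eigenvalue
equation of Lemma~\ref{lem:PF} once and twice, and taking the expectation in
the state $r$, gives at each $s$
\[
  \dot\lambda=\tr\big(rM_1(\id)\big),\qquad
  \ddot\lambda=\tr\big(r\,(M_2(\id)+2M_1(\dot\rI)-2\dot\lambda\,\dot\rI)\big).
\]
Here $\dot\rI$ is the traceless solution of
$\dot\rI-\cL^*(\dot\rI)=M_1(\id)-\dot\lambda\,\id$. Then
$\Lambda'(0)=\int_0^1\dot\lambda\dd s$ and
$\Lambda''(0)=\int_0^1(\ddot\lambda-\dot\lambda^2)\dd s$; compare
\cite[Lemma~5.4]{HJPR2}.
\end{remark}

\begin{example}
Under \textbf{Irr}, the period of $\cL(s)$, that is, the number of its
eigenvalues on the unit circle, can indeed vary with $s$. Take
$\cH_\sys=\mathbb C^2$, $\cH_\env=\mathbb C^3$, $h_\sys=0$, $h_\env=0$ and
\[
  v(s)=\frac\pi{2\tau}\sum_{j=1}^3(n_j\cdot\sigma)\otimes|j\rangle\langle j|,
\]
where $\sigma$ is the vector of Pauli matrices, $n_1=(1,0,0)$, $n_2=(0,1,0)$
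and $n_3=(\cos s,0,\sin s)$. Then
$\cL(s)(\eta)=\frac13\sum_j(n_j\cdot\sigma)\,\eta\,(n_j\cdot\sigma)$. This map
fixes $\id$, and acts on the traceless operators $x\cdot\sigma$ through the
matrix $\frac23\sum_jn_jn_j^{\mathsf T}-\id$. The spectrum of that matrix lies
in $[-1,\frac13]$, and it contains $-1$ only when the $n_j$ are coplanar. So
\textbf{Irr} holds, with period $2$ at $s=0$ and period $1$ for $s>0$.
Theorems~\ref{thm:LDP} and~\ref{thm:CLT} apply to every $C^1$ observable $Y$.
\end{example}

\appendix

\section{The leading eigenvector of the deformed maps}\label{app:PF}

We prove Lemma~\ref{lem:PF} by the usual arguments of Perron--Frobenius theory.
Fix $(\alpha,s)$. Let $\cA$ be the real vector space of self-adjoint operators
on $\cH_\sys$, and write
\[
  \Psi(B)=\cL\ea(s)^*(B)=\sum_{i,j}w_{ij}K_{ij}^*BK_{ij},
  \qquad w_{ij}=\e^{\alpha(y_j-y_i)}>0 .
\]
Condition \textbf{Irr} has the following consequence:
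\begin{equation}\label{eq:irr}
  \text{if }B\ge0\text{ and }\Psi(B)\le tB\text{ for some }t\in\R,
  \text{ then }B=0\text{ or }B>0 .
\end{equation}
Indeed, for $\varphi\in\ker B$ we have
$\sum w_{ij}\langle K_{ij}\varphi,BK_{ij}\varphi\rangle\le0$, so every $K_{ij}$
leaves $\ker B$ invariant. If $\ker B\ne\{0\}$, then $\cL(s)$ maps the compact
convex set of states supported in $\ker B$ into itself. By Brouwer's theorem it
fixes one of them. That state is faithful by \textbf{Irr}, so $B=0$.

\paragraph{Existence.}
Apply Brouwer's theorem to $B\mapsto d\,(B+\Psi(B))/\tr(B+\Psi(B))$ on the set
$\{B\ge0:\tr B=d\}$. A fixed point $\rI$ satisfies $\Psi(\rI)=\lambda\rI$ with
$\lambda$ real. We have $\rI>0$ by \eqref{eq:irr}, and then $\lambda>0$ because
$\Psi(\id)\ge(\min w_{ij})\,\id$.

Every $B\in\cA$ lies between $-t\rI$ and $t\rI$ for some $t>0$, and then so
does $\lambda^{-n}\Psi^n(B)$ for all $n$. Hence $\lambda$ is the spectral
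radius of $\Psi$, and so of $\cL\ea(s)$. The same reasoning applies to the
eigenvalue of any positive-definite eigenvector.

\paragraph{Uniqueness.}
We claim that, for $B\in\cA$ and $\mu\in\R$,
\begin{equation}\label{eq:simple}
  \Psi(B)-\lambda B=\mu\rI
  \quad\Longrightarrow\quad B\in\R\,\rI\ \text{ and }\ \mu=0 .
\end{equation}
Changing both signs if necessary, we may assume $\mu\le0$. Let $t$ be the
smallest eigenvalue of $\rI^{-1/2}B\,\rI^{-1/2}$. Then $B'=B-t\rI$ is
non-negative and singular, and $\Psi(B')=\lambda B'+\mu\rI\le\lambda B'$. By
\eqref{eq:irr}, $B'=0$, which proves \eqref{eq:simple}. Together with the
previous paragraph, this shows that the pair $(\lambda,\rI)$ is unique.

\paragraph{Regularity.}
Regard $\Psi(\rI)-\lambda\rI=0$, $\tr\rI=d$ as a polynomial system in
$(\lambda,\rI)\in\R\times\cA$, with the linear map $\Psi:\cA\to\cA$ as a
parameter. Its differential in $(\lambda,\rI)$ is
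\[
  (\mu,B)\mapsto\big(\Psi(B)-\lambda B-\mu\rI,\ \tr B\big).
\]
This is injective by \eqref{eq:simple}, hence bijective. The implicit function
theorem gives a local solution which is a $C^\infty$ function of $\Psi$. Near
the given point it still satisfies $\lambda>0$ and $\rI>0$, so by uniqueness it
is the pair of Lemma~\ref{lem:PF} for all nearby $(\alpha,s)$. By
\eqref{eq:deformed}, the map $(\alpha,s)\mapsto\cL\ea(s)^*$ and all its
$\alpha$-derivatives are jointly $C^1$. The chain rule now gives the stated
regularity.

Finally, consider the linear map
$\eta\mapsto\eta-\cL(s)(\eta)+(\tr\eta)\,\id$. If $\eta$ is in its kernel,
taking the trace gives $\tr\eta=0$. Then $\eta$ is a traceless fixed point of
$\cL(s)$, so $\eta=0$. The map is therefore invertible. It is $C^1$ in $s$ and
sends $r(s)$ to $\id$, so $r$ is $C^1$. \qed

\end{document}
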